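\documentclass[pra, aps, onecolumn]{revtex4}
\usepackage{amsmath, amssymb, times}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact molecular BEC limit of balanced and imbalanced Fermi gases
with anisotropic spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider attractive lattice fermions with an arbitrary anisotropic spin-orbit coupling (SOC),
and determine their dilute limit without a mean-field or Gaussian approximation. Any attraction
that binds two atoms is allowed, together with a small, density-independent Zeeman field and mass
imbalance. In the first part, we prove that no state has a lower energy per atom than a single
molecule. In the second part, we prove that the free energy and the momentum distribution of the
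pairs tend to those of an ideal Bose gas with the two-body mass tensor, both above and below its
Bose-Einstein condensation (BEC) temperature. We then reduce the zero-range mass tensor and
polarization to single integrals for three unequal SOC strengths. For weak binding and nearly
spherical SOC, the inverse masses are given by the depolarization factors of an ellipsoid, so that
a small anisotropy can make the BEC temperature arbitrarily low.
\end{abstract}

\maketitle

\section{Introduction}

A dilute Fermi gas whose atoms bind in pairs is expected to behave as an ideal gas of molecular
bosons. The usual derivation keeps the Gaussian fluctuations of the pairing field, and gives the
condensation temperature $T_{BEC}\approx 0.218\epsilon_F$, where $\epsilon_F$ is the Fermi
energy~\cite{nsr,carlos}. This truncation assumes that the molecules do not bind into clusters or a
liquid. It also assumes that their interactions and the Pauli principle leave their kinetic energy
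and entropy unchanged at leading order.

A spin-orbit coupling (SOC) enhances two-body binding~\cite{shenoy1} and makes the molecules
heavier~\cite{zhai,hui}. Iskin and Suba{\c s}{\i}~\cite{iskin} obtained the molecular mass and
$T_{BEC}$ from Gaussian fluctuations for four symmetric types of SOC. For weak binding they found
$0.137\epsilon_F$ with Rashba SOC and $0.0726\epsilon_F$ with spherical SOC. They also found,
within mean-field theory, that the gapped paired phase supports a population imbalance. Other works
treated axially symmetric SOC~\cite{shenoy2}, Rashba--Dresselhaus mixtures~\cite{takei,dellanna},
the geometric origin of the mass~\cite{metric}, and finite-momentum molecules in a Zeeman
field~\cite{dong}. These are two-body or approximate many-body calculations, and recent work on the
thermodynamics still uses Gaussian fluctuations~\cite{ohashi}.

Much less is known rigorously. The bosonic limit has been derived within the BCS and
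Hartree-Fock-Bogoliubov functionals~\cite{hainzl}. For the full zero-range Hamiltonian without SOC,
Goto~\cite{goto} recently proved that the ground-state energy of $N+N$ atoms is $N$ times that of a
molecule. That proof uses spin-reflection positivity, for which the spin is conserved and the masses
are equal, and it does not address the free energy.

In this paper, we prove that the molecular picture of Ref.~\cite{iskin} is exact in the dilute limit
of the lattice-regularized model. We do so for every anisotropy, at all temperatures of the order of
$T_{BEC}$, and also when a weak imbalance breaks time-reversal symmetry. We set up the two-body
problem in Sec.~\ref{sec:two}. In Sec.~\ref{sec:many}, we state the main result and treat the ground
state. The finite-temperature proof follows in Sec.~\ref{sec:thermo}. In Sec.~\ref{sec:mol}, we
evaluate the mass, the polarization and $T_{BEC}$ for a general SOC, and Sec.~\ref{sec:conc}
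summarizes the results and their limits.

\section{Two-Body Problem}
\label{sec:two}

We regularize the contact attraction on a cubic lattice, and set the lattice spacing, $\hbar$ and
$k_B$ to one. The Hamiltonian is
\begin{align}
H=\sum_k a_k^\dagger h(k)a_k-g\sum_x b_x^\dagger b_x,\qquad h=h_0+w,\qquad
h_0(k)=\sum_{i=x,y,z}\Big(\frac{1-\cos k_i}{m}+\alpha_i\sigma_i\sin k_i\Big),
\end{align}
where $a=(a_\uparrow,a_\downarrow)^T$, $b_x=a_{x\downarrow}a_{x\uparrow}$ and $g>0$. The Hermitian
matrix $w(k)$ contains arbitrary on-site and nearest-neighbor terms, and $\delta$ denotes the
maximum of its norm. It includes a Zeeman term such as $-\mu_-\sigma_z$, which sets the population
imbalance, and a mass difference.

A molecule of momentum $q$ has the energy $E(q)$ that solves $g\Pi(q,E)=1$, where
\begin{align}
\Pi(q,E)=\int_k\bra{S}\big[h(k)\otimes1+1\otimes h(q-k)-E\big]^{-1}\ket{S}.
\end{align}
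Here $\ket S$ is the spin singlet and $\int_k=\int d^3k/(2\pi)^3$. Our only assumption on $m$,
$\alpha_i$ and $g$ is that a bound state exists at $\delta=0$, i.e., $E(0)<2\min h_0$. For
$\delta=0$, time-reversal symmetry gives
\begin{align}
\Pi(0,E)-\Pi(q,E)=\frac14\int_0^\infty dt\,e^{tE}\int_k
\mathrm{tr}\big(e^{-th_0(k)}-e^{-th_0(k-q)}\big)^2 .
\end{align}
The Hessian of the right side at $q=0$ is positive definite, because $h_0$ is not constant along any
direction. Since $\partial_E\Pi>0$, the implicit function theorem shows that $E(q)$ is analytic for
small $q$ and $\delta$, with a nondegenerate minimum at some $Q=O(\delta)$.

We move this minimum to the origin by the gauge transformation $a_x\to e^{iQ\cdot x/2}a_x$, which
changes $w$ by $O(\delta)$. Let $2\mu$ be the minimum energy, and define
\begin{align}
K=H-\mu N,\qquad \xi=h-\mu,\qquad \omega(q)=E(q)-2\mu=\epsilon_B(q)+O(q^3),\qquad
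\epsilon_B(q)=\tfrac12\,q\cdot m_B^{-1}q .
\end{align}
This defines the mass tensor $m_B$. We write $\xi_0$ for $\xi$ at $\delta=0$. Both $\xi$ and $\xi_0$
are strictly positive. The molecular states are
\begin{align}
\varphi_q=g\big[\xi\otimes1+1\otimes\xi-\omega(q)\big]^{-1}\sum_xe^{iq\cdot x}b_x^\dagger\ket0,
\qquad \bra0b_x\ket{\varphi_q}=e^{iq\cdot x}.
\end{align}
Their wave functions $\varphi_q(z,z')=\bra0a_{z'}a_z\ket{\varphi_q}$ are smooth in $q$. They decay
exponentially in $|z-z'|$, since the resolvent is analytic in $k$. Here and below, spin indices are
often absorbed into site indices. Let $Z_q$ be the squared norm of $\varphi_q$ per site, and put
$\varphi=\varphi_0$ and $Z=Z_0$. We will also need the wave packets
\begin{align}
\label{eq:W}
W_y=\int_q\chi(q)e^{-iq\cdot y}\varphi_q ,
\end{align}
where $0\le\chi\le1$ is a fixed smooth function of $q/q_c$, equal to one for $|q|\le q_c$ and to zero
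for $|q|\ge2q_c$.

\section{Many-Body Problem}
\label{sec:many}

We work with infinite-volume states that are invariant under translations and global phase rotations.
For such a state, let $n$, $\E$ and $s$ be the particle number, the expectation of $K$ and the entropy
per site. By the Gibbs variational principle~\cite{araki}, the free energy density is
$\mu n+\mathcal F(n,T)$, where $\mathcal F$ is the infimum of $\E-Ts$ at fixed $n$. The momentum
distribution $\nu$ of the pairs and its rescaled version $\nu_T$ are defined by
\begin{align}
\av{b_x^\dagger b_y}=\int e^{iq\cdot(y-x)}d\nu(q),\qquad
\int f\,d\nu_T=ZT^{-3/2}\int f(q/\sqrt T)\,d\nu(q).
\end{align}

Our main result is that there is a $\delta_0>0$, independent of $n$ and $T$, such that the following
statements hold for $\delta\le\delta_0$.

(i) Every state has $\E\ge0$. If $\E/n\to0$, the polarization $P=(n_\uparrow-n_\downarrow)/n$ tends
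to that of the molecule $\varphi$.

(ii) If $T\to0$ with $n=2\bar nT^{3/2}$, for any fixed $\bar n>0$, then
\begin{align}
\label{eq:main}
\frac{\mathcal F(n,T)}{T^{5/2}}\to\mathcal F_B(\bar n)
=\max_{\eta\ge0}\Big[-\eta\bar n+\int_q\ln\big(1-e^{-\epsilon_B(q)-\eta}\big)\Big],
\end{align}
where the integral is over $\mathbb R^3$. This is the free energy of the ideal Bose gas.

(iii) In the same limit, the equilibrium states have $\E=O(Tn)$, and weakly
\begin{align}
\label{eq:dist}
d\nu_T\to\frac{1}{e^{\epsilon_B(q)+\eta_*}-1}\frac{d^3q}{(2\pi)^3}
+\max(\bar n-\bar n_c,0)\,\delta^3(q)\,d^3q .
\end{align}
Here $\eta_*$ is the maximizer in Eq.~(\ref{eq:main}), and
$\bar n_c=\zeta(3/2)\sqrt{\det m_B}/(2\pi)^{3/2}$.

We use the following notation in the proof. An operator is \textit{local} if it is a polynomial in
$a$ and $a^\dagger$ whose coefficients decay exponentially away from the origin. Its translate is
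$X_x$, and $\|X\|=\av{X^\dagger X}^{1/2}$. We write $b=b_0$ and $\nabla_ib=b_{e_i}-b$. For a vector
$v$ with norm $|v|$, the operator $a^\dagger(v)$ is the polynomial in creation operators with
$a^\dagger(v)\ket0=v$, and $a(v)$ is its adjoint. Constants, including those hidden in $\lesssim$,
depend only on $m$, $\alpha_i$ and $g$ unless stated otherwise.

\subsection{Sum-of-Squares Form}

For a linear combination $A$ of annihilation operators, let $A^\sharp=a^\dagger(A\varphi)$. This
operator creates the partner of the atom that $A$ removes from a molecule. It satisfies
\begin{align}
\{A',A^\sharp\}=\bra0A'A\ket\varphi=:\Omega(A',A),
\end{align}
where $\Omega$ is bilinear and antisymmetric. For $t\ge0$, let $\psi_t$ be the spinor
$e^{-t\xi_0}\xi_0^{-1/2}\xi^{1/2}a$ evaluated at the origin, and let $c_t=-\partial_t\psi_t$. We define
\begin{align}
\label{eq:sos}
G_{t\sigma}=c_{t\sigma}-c_{t\sigma}^\sharp b,\qquad R_{t\sigma}=\frac g2\psi_{t\sigma}b,\qquad
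K'=2\sum_{x,\sigma}\int_0^\infty dt\,
\big(G_{t\sigma}^\dagger G_{t\sigma}+R_{t\sigma}^\dagger R_{t\sigma}\big)_x .
\end{align}
Squares of this degree underlie the three-index positivity conditions for density
matrices~\cite{erdahl}. Ours are chosen so that $G_{t\sigma}\varphi=R_{t\sigma}\varphi=0$. The
one-body part of $K'$ is that of $K$, because $2\int_0^\infty\xi_0e^{-2t\xi_0}dt=1$.

For $\delta=0$ we have $K'=K$. Indeed, time reversal makes $\xi_0$ act in the same way on either atom
of $\sum_xb_x^\dagger\ket0$. This gives $c_{t\uparrow}^\sharp=(g/2)\psi_{t\downarrow}^\dagger$ and
$c_{t\downarrow}^\sharp=-(g/2)\psi_{t\uparrow}^\dagger$, and therefore
\begin{align}
2\sum_\sigma\int_0^\infty c_{t\sigma}^{\sharp\dagger}c_{t\sigma}\,dt
=-g\int_0^\infty\partial_t(\psi_{t\downarrow}\psi_{t\uparrow})\,dt=gb,\qquad
2\sum_\sigma\int_0^\infty\{c_{t\sigma}^{\sharp\dagger},c_{t\sigma}^\sharp\}\,dt=g^2\Pi(0,2\mu)=g .
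\end{align}
The two-body terms of $K'$ thus add up to $(-2g+g)b^\dagger b$. The three-body term left by normal
ordering $G^\dagger G$ cancels $R^\dagger R$ after the spin sum.

For $\delta\ne0$, all kernels change by $O(\delta)$ and keep a uniform exponential decay in space and
in $t$. The same expansion gives
$K-K'=\sum_x(b^\dagger V+V^\dagger b+b^\dagger Ub)_x$. Here $V$ is a local pair annihilator, $U$ is a
local one-body operator, and both are $O(\delta)$. We simplify $V$ in two steps.

First, both $K$ and $K'$ annihilate $\varphi$, so $\sum_x(V+p^*b)_x=0$ with $p=\bra0V\ket\varphi$.
Evaluating this on $\varphi$ shows that $p$ is imaginary. We may then replace $V$ by $V+p^*b$ without
changing $K-K'$, after which $\sum_xV_x=0$. Moving each monomial of $V$ to the origin, one lattice
step at a time, now gives $V=\sum_i[(V_i)_{-e_i}-V_i]$ with local $V_i=O(\delta)$. Hence
\begin{align}
\label{eq:K}
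K=K'+\sum_x\Big\{\sum_i\big[(\nabla_ib)^\dagger V_i+V_i^\dagger\nabla_ib\big]+b^\dagger Ub\Big\}_x .
\end{align}

Second, let $p_i=\bra0V_i\ket\varphi$. The expectation per site of $K-K'$ in $\varphi_q$ is
$2\sum_iq_i\,\mathrm{Im}\,p_i+O(q^2)$. Those of $K$ and $K'$ are each $O(q^2)$, so $p_i$ is real.
Also, $(\nabla_ib)^\dagger b+b^\dagger\nabla_ib+(\nabla_ib)^\dagger\nabla_ib$ sums to zero over
translations. We may therefore replace $V_i$ by $V_i-p_ib-p_i\nabla_ib/2$, and so assume that
$\bra0V_i\ket\varphi=0$ in Eq.~(\ref{eq:K}).

\subsection{Broken Pairs, Pair Gradients and Triples}
\label{sec:control}

Let $\E'$ be the expectation of $K'$ per site. We now show that it bounds every local departure from a
gas of separated molecules at rest.

Fix a large number $\tau$. We call the translates of $\int_0^\infty t^le^{-\tau t}G_{t\sigma}dt$ and
$\int_0^\infty t^le^{-\tau t}R_{t\sigma}dt$, with $l=0,1,2$, the \textit{generators}. We write
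$X\equiv X'$ if
\begin{align}
\label{eq:equiv}
X-X'=\sum_j\lambda_jO_j\Gamma_j ,
\end{align}
where the $\Gamma_j$ are generators and each $O_j$ is a product of a bounded number of operators
$a_z$ and $a_z^\dagger$. We call $\sum_j|\lambda_j|$ the \textit{cost}, and it is $O(1)$ unless
stated. The relation is preserved under multiplication from the left by local operators. By the
Cauchy-Schwarz inequality in $t$, it implies $\|X-X'\|\lesssim(\text{cost})\sqrt{\E'}$.

Let $\mathcal A$ be the space spanned by the four operators
$A_{j\sigma}=[(\xi_0+\tau)^{-j}\xi_0^{1/2}\xi^{1/2}a]_{0\sigma}$ with $j=2,3$. Both
$(\xi_0+\tau)^{-j}$ and $\xi_0(\xi_0+\tau)^{-j}$ are combinations of the Laplace transforms of
$t^le^{-\tau t}$. Thus $A\equiv A^\sharp b$ and $Ab\equiv0$ for every $A\in\mathcal A$. For elements
of $\mathcal A$, it follows that
\begin{align}
\label{eq:onsite}
A_2A_3\equiv\Omega(A_2,A_3)b-A_3^\sharp A_2b\equiv\Omega(A_2,A_3)b,\qquad A_1A_2A_3\equiv0 .
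\end{align}

We need two properties of $\Omega$. At $\delta=0$, its matrix between the $A_{j\sigma}$ and the
translates $(A_{j'\sigma'})_y$ is the $(0,y)$ block of $(g/2)\xi_0(\xi_0+\tau)^{-j-j'}$, multiplied by
$-i\sigma_y$. For $y=0$, these blocks are multiples of the unit matrix. Their coefficients form a
positive definite Gram matrix in $j$ and $j'$, because the spectrum of $\xi_0$ is not a single point.
Hence $\Omega$ is nondegenerate on $\mathcal A$. For $y=e_i$ and $j=j'=2$, the block is nonzero when
$\tau$ is large, since $\tau^4\xi_0(\xi_0+\tau)^{-4}\to\xi_0$. Both properties persist uniformly for
small $\delta$.

We can now compare neighboring sites. Choose $A\in\mathcal A$ and $B\in\mathcal A_{e_i}$ with
$\Omega(A,B)\ne0$. The elements of $\mathcal A$ that are $\Omega$-orthogonal to $B$ form a
three-dimensional subspace. A nondegenerate antisymmetric form in four dimensions cannot vanish on such
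a subspace, so it contains $A_2$ and $A_3$ with $\Omega(A_2,A_3)=1$. Since $(B^\sharp)^2=0$, we have
$B^\sharp B=B^\sharp(B-B^\sharp b_{e_i})\equiv0$. Also $AA_2A_3\equiv0$, so both terms of the
commutator
\begin{align}
[AA_2A_3,B^\sharp B]=\Omega(A,B)\,BA_2A_3
\end{align}
are equivalent to zero. By Eq.~(\ref{eq:onsite}), this means $Bb\equiv0$. Consequently
$BA\equiv BA^\sharp b\equiv\Omega(B,A)b$. Exchanging the roles of the two sites gives
$BA\equiv\Omega(B,A)b_{e_i}$, and we conclude that
\begin{align}
\label{eq:grad}
\nabla_ib\equiv0 .
\end{align}

The remaining estimates follow from this one. Summing along a path gives $b_z\equiv b$, and the Pauli
principle gives $a_zb=a_z(b-b_z)$. Moreover, $a_0$ is an exponentially decaying sum of translates of
the $A_{2\sigma}$, because $(\xi_0+\tau)^{-2}\xi_0^{1/2}\xi^{1/2}$ has an inverse that is analytic in
$k$. We obtain, in this order,
\begin{align}
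\label{eq:all}
b_z\equiv b,\qquad a_zb\equiv0,\qquad a_0\equiv a_0^\sharp b,\qquad a_za_0\equiv\varphi(0,z)\,b,
\end{align}
each at a cost $\lesssim1+|z|$.

\subsection{Ground-State Energy and Polarization}

Equation~(\ref{eq:all}) gives $V_i\equiv\bra0V_i\ket\varphi\,b=0$ at a cost $\lesssim\delta$. All the
correction terms in Eq.~(\ref{eq:K}) therefore have expectations $O(\delta\E')$. For small $\delta$,
\begin{align}
\label{eq:coercive}
\E'/2\le\E\le2\E',\qquad \int|q|^2d\nu\lesssim\sum_i\|\nabla_ib\|^2\lesssim\E .
\end{align}
In particular, $\E\ge0$. This excludes any liquid with a lower energy per atom than a molecule. It
also excludes any such finite cluster, since a sparse periodic array of its copies would have $\E<0$.

Next, $\|a_{0\sigma}^\sharp b\|^2=|a_{0\sigma}\varphi|^2\|b\|^2-\|a_{0\sigma}^{\sharp\dagger}b\|^2$,
and the last term is $O(\E)$. Using $\sum_\sigma|a_{0\sigma}\varphi|^2=2Z$, we find
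\begin{align}
\label{eq:n}
\sqrt{n_\sigma}=|a_{0\sigma}\varphi|\,\|b\|+O(\sqrt\E),\qquad
\sqrt n=\sqrt{2Z}\,\|b\|+O(\sqrt\E).
\end{align}
This proves statement (i).

\section{Exact Thermodynamics Near $T_{BEC}$}
\label{sec:thermo}

We first bound the energy of an arbitrary state from below and its entropy from above, both in terms
of $\nu$. We then construct matching trial states. For the bounds we choose
\begin{align}
r=\lceil T^{-1/8}\rceil,\qquad q_c^2=Tr^{1/2}.
\end{align}
The symbol $o(\cdot)$ refers to $T\to0$, and is uniform in the state.

\subsection{Kinetic Energy of the Pairs}

Equation~(\ref{eq:coercive}) bounds the kinetic energy of the pairs only up to a constant. Here we show
that the sharp constant is set by $m_B$:
\begin{align}
\label{eq:energy}
Z\int\min\big(\epsilon_B(q),Tr^{1/4}\big)\,d\nu\le\E+o(\E+Tn).
\end{align}

The errors involve an atom and a pair at distances of order $1/q_c$. Let
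$\kappa_y=q_c^3(1+q_c|y|)^{-4}$ and $\rho=\sup_z\sum_y\kappa_y\|a_zb_y\|$. In a cube of side $r$, the
number of doubly occupied sites is at most
$1+\sum_{y\ne y'}b_y^\dagger b_yb_{y'}^\dagger b_{y'}$, and
$\|b_yb_{y'}\|=\|b_y(b_{y'}-b_y)\|\lesssim r\sqrt\E$. The sum of $\|a_zb_y\|^2$ over $y$ in the cube
is therefore $\lesssim n+r^8\E$. Since $\kappa_y$ varies by a bounded factor within each cube,
\begin{align}
\label{eq:rho}
\rho^2\lesssim nr^{-3}+r^5\E,\qquad q_c^2\rho^2=o(\E+Tn).
\end{align}

We separate the part of an operator $X$ that is due to slowly moving molecules by defining
\begin{align}
Y(X)=\sum_ya^\dagger(XW_y)\,b_y,\qquad \tilde X=X-Y(X).
\end{align}
The vector $G_{t\sigma}\varphi_q$ is smooth in $q$ and vanishes at $q=0$. Integration by parts in
Eq.~(\ref{eq:W}) then bounds the amplitude of $G_{t\sigma}W_y$ at site $z$ by
\begin{align}
\label{eq:amp}
|(G_{t\sigma}W_y)(z)|\lesssim q_c\kappa_ye^{-c(t+|z|)}
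\end{align}
for some $c>0$. If $X$ removes three atoms, then $Y(X)=0$.

The estimates of Sec.~\ref{sec:control} survive this subtraction. For a monomial $O$, the operator
$Oa_z^\dagger-a^\dagger(Oa_z^\dagger\ket0)$ annihilates the vacuum. It is thus a bounded number of
normal-ordered monomials, each ending in an annihilator. By Eq.~(\ref{eq:amp}),
$\|OY(\Gamma)-Y(O\Gamma)\|\lesssim q_c\rho$ for every generator $\Gamma$. Inserting this into
Eq.~(\ref{eq:equiv}) gives
\begin{align}
\label{eq:shift}
X\equiv0\ \Longrightarrow\ \|\tilde X\|\lesssim(\text{cost})\big(\tilde\E^{1/2}+q_c\rho\big),\qquad
\tilde\E=2\sum_\sigma\int_0^\infty\big(\|\tilde G_{t\sigma}\|^2+\|R_{t\sigma}\|^2\big)dt .
\end{align}

Now write Eq.~(\ref{eq:K}) as $\E=\sum_u\av{X_u^\dagger X_u'}$, where the sum includes the $t$
integral. The pairs $(X_u,X_u')$ are $\sqrt2(G,G)$, $\sqrt2(R,R)$, $(\nabla_ib,V_i)$,
$(V_i,\nabla_ib)$ and $(a_zb,U_{zz'}a_{z'}b)$. Completing the square, we have
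\begin{align}
\label{eq:square}
\E=\sum_u\av{\tilde X_u^\dagger\tilde X_u'}+2\,\mathrm{Re}\sum_u\av{Y(X_u)^\dagger X_u'}
-\sum_u\av{Y(X_u)^\dagger Y(X_u')}.
\end{align}
By Eq.~(\ref{eq:shift}), the first sum is at least $\tilde\E-C\delta(\tilde\E+q_c^2\rho^2)$. For
$\delta\le\delta_0$, with $\delta_0$ small, this is at least $-q_c^2\rho^2$.

In the second sum we use, for any one-particle vector $v$, the identity
$a(v)G=a(G^\dagger v)+c^\sharp a(v)b$. Its last term contributes at most
$\sum_y\|c^{\sharp\dagger}b_y\|\,\|a(GW_y)b\|$. This is $O(q_c\rho\sqrt\E)$ after the $t$ integration,
by Eqs.~(\ref{eq:all}) and~(\ref{eq:amp}). There is no such term when $X_u$ is a pair annihilator.
What remains is
\begin{align}
\sum_{u,y}\av{b_y^\dagger\,a(X_u'^\dagger X_uW_y)}=\av{b^\dagger a(KW_0)},
\end{align}
where we translated each term by $-y$. The wave function of $KW_0=\int_q\chi\omega\varphi_q$ is
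$\lesssim q_c^2\kappa_ze^{-c|z-z'|}$. We may therefore replace $a_{z'}a_z$ by $\varphi(z,z')b_z$ in
$a(KW_0)$, at a total cost $\lesssim q_c^2$. The overlap of $\varphi_q$ and $\varphi$ in the relative
coordinate is $Z+O(q)$, so that
\begin{align}
\sum_u\av{Y(X_u)^\dagger X_u'}=\int\chi\omega\,[Z+O(q_c)]\,d\nu
+O\big(q_c\rho\sqrt\E+q_c^2\sqrt{n\E}\big).
\end{align}

In the third sum, normal ordering leaves the three-body terms
$b_y^\dagger a^\dagger(GW_{y'})a(GW_y)b_{y'}$. Their total is $O(q_c^2\rho^2)$ by
Eq.~(\ref{eq:amp}). For the other terms we use $\sum_ye^{iq\cdot y}W_y=\chi\varphi_q$, and the fact
that $\varphi_q$ has the energy $Z_q\omega$ per site. This gives
\begin{align}
\sum_u\av{Y(X_u)^\dagger Y(X_u')}=\int\chi^2\omega Z_q\,d\nu+O(q_c^2\rho^2).
\end{align}

All the additive errors are $o(\E+Tn)$ by Eq.~(\ref{eq:rho}) and the choice of $q_c$. Since
$2\chi-\chi^2\ge\chi$, Eq.~(\ref{eq:square}) yields
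$Z\int_{|q|\le q_c}\epsilon_B\,d\nu\le\E+o(\E+Tn)$. By Eq.~(\ref{eq:coercive}), the region $|q|>q_c$
adds at most $CTr^{1/4}\E/q_c^2=o(\E)$ to the left side of Eq.~(\ref{eq:energy}). This proves that
inequality.

\subsection{Entropy}

Divide the lattice into cubic cells of side $r$, and consider the cell with a corner at the origin.
Let $\mathcal N\Phi$ be the restriction of $\varphi$ to this cell, with $|\Phi|=1$. Then
$\mathcal N^2=Zr^3[1-O(1/r)]\le Zr^3$. On the Fock space of the cell, define
\begin{align}
\beta=\ket0\bra\Phi,\qquad J=N_{\rm cell}-2\beta^\dagger\beta\ge0 .
\end{align}
Thus $\beta$ removes a hard-core boson, and $J$ counts the atoms in all other configurations.

By Eq.~(\ref{eq:all}), $a(\Phi)\equiv\mathcal Nb$ and $a_za(\Phi)\equiv0$ for $z$ in the cell, both at
a cost $\lesssim r^{5/2}$. The difference $a(\Phi)-\beta$ is $a(\Phi)$ followed by the projection onto
nonempty states, and this projection is at most $N_{\rm cell}$. Hence
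$\|a(\Phi)-\beta\|^2\le\sum_z\|a_za(\Phi)\|^2\lesssim r^8\E$. Together with Eq.~(\ref{eq:n}), this gives
\begin{align}
\label{eq:cell}
\|\beta-\mathcal Nb\|\lesssim r^4\sqrt\E,\qquad r^{-3}\av J\lesssim n/r+r^6\E .
\end{align}

Fix $\eta>0$, $0<\vartheta\le1/2$, and a continuous function $f$ whose compact support excludes the
origin. Take a real $\lambda$ so small that $|\lambda f|\le\epsilon_B/4$. The errors below may depend
on these choices. On the Brillouin zone of the lattice of cells, define
\begin{align}
\epsilon_{\rm ref}(q)=(1-\vartheta)\min\big(\epsilon_B(q),Tr^{1/4}\big)+T\eta-\lambda Tf(q/\sqrt T),
\end{align}
and extend it periodically. Let $t_{cc'}$ be the hopping matrix with this dispersion. In a large box,
we compare the state with
\begin{align}
H_{\rm ref}=\sum_{c,c'}t_{cc'}\beta_c^\dagger\beta_{c'}+2T\ln(1/T)\sum_cJ_c
\end{align}
through the Gibbs inequality $TS\le\av{H_{\rm ref}}+T\ln\mathrm{Tr}\,e^{-H_{\rm ref}/T}$.

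To bound the trace, embed each cell into the product of a boson mode and a register. The empty cell
and $\Phi$ become zero bosons and one boson, with an empty register. Every state orthogonal to these
two is stored in the register, with zero bosons. Then $H_{\rm ref}$ is the compression of a
Hamiltonian of free bosons and independent registers, and removing the compression can only increase
the trace. Each register contributes at most a factor $(1+T^2)^{2r^3}$. By Jensen's inequality for the
convex function $-\ln(1-e^{-x})$, the bosons contribute at most
$-\int_q\ln(1-e^{-\epsilon_{\rm ref}/T})$ per site to $\ln\mathrm{Tr}$, with the integral taken over
the zone of the cells. The region where the minimum equals $Tr^{1/4}$ contributes less than any power
of $T$. Per site, $\ln\mathrm{Tr}\,e^{-H_{\rm ref}/T}$ is thus at most
$T^{3/2}[p(\eta,\lambda,\vartheta)+o(1)]$, where
\begin{align}
p(\eta,\lambda,\vartheta)=-\int_q\ln\big(1-e^{-(1-\vartheta)\epsilon_B-\eta+\lambda f}\big)
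\end{align}
is an integral over $\mathbb R^3$.

It remains to bound $\av{H_{\rm ref}}$ per site. The $J$ term is $o(\E+Tn)$ by Eq.~(\ref{eq:cell}).
The hopping term is a positive quadratic form in $\beta$, of norm $\lesssim Tr^{1/4}$. Replacing
$\beta$ by $\mathcal Nb$ therefore bounds it by
\begin{align}
Z\int\epsilon_{\rm ref}\,d\nu+CTr^{1/4}\big(r^{5/2}\sqrt{n\E}+r^5\E\big)
=Z\int\epsilon_{\rm ref}\,d\nu+o(\E+Tn).
\end{align}
The periodic extension does not increase the first term of $\epsilon_{\rm ref}$, since
$r^{-2}\gg Tr^{1/4}$. It changes the integral of the last term by $O(Tr^2\E)$, by
Eq.~(\ref{eq:coercive}). Using Eqs.~(\ref{eq:n}) and~(\ref{eq:energy}), we arrive at
\begin{align}
\label{eq:master}
\E-Ts\ge\vartheta\E-\eta Tn/2+T^{5/2}\Big[\lambda\int f\,d\nu_T-p(\eta,\lambda,\vartheta)\Big]
-o(\E+Tn+T^{5/2})
\end{align}
for every state. The term $\vartheta\E$ absorbs $o(\E)$. We set $\lambda=0$, let $T\to0$ and then
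$\vartheta\to0$, and optimize over $\eta$. This proves the lower bound in Eq.~(\ref{eq:main}).

\subsection{Trial States}

For the upper bound we use independent boxes, as in the proof of the spin-wave free energy of the
Heisenberg ferromagnet~\cite{correggi}. Fix a number $j$ of molecules, and take boxes of side
$\ell=\lfloor(j/\bar n)^{1/3}T^{-1/2}\rfloor$. In this subsection $q_c$ is a small constant. For a
smooth function $u$ supported inside the unit cube, let
$W[u]=(Z\ell^3)^{-1/2}\sum_yu(y/\ell)W_y$. Fourier transformation gives, as $\ell\to\infty$,
\begin{align}
\av{W[u]|W[u']}\to\int u^*u',\qquad
\ell^2\bra{W[u]}K\ket{W[u']}\to\int u^*\epsilon_B(-i\nabla)u' .
\end{align}
The wave function of $W[u]$ is at most $C_u\ell^{-3/2}e^{-c|z-z'|}$. Its part outside the box is
smaller than any power of $1/\ell$, and we discard it.

Consider the states $a^\dagger(W[u_1])\cdots a^\dagger(W[u_j])\ket0$, with the $u_i$ drawn from a
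fixed finite set. Wick's theorem splits their overlaps, and the matrix elements of $K$, into connected
contractions. Those that join one molecule on each side reproduce the matrix elements of free bosons.
A connected contraction of $i\ge2$ molecules on each side, with or without $K$, has one free position
and $2i$ factors of $\ell^{-3/2}$. It is thus $O(\ell^{-3})$, which is negligible on the energy scale
$\ell^{-2}$. By the min-max principle, each eigenvalue of $\ell^2K$ for $2j$ atoms in the box is
asymptotically at most the corresponding eigenvalue of $j$ free bosons in the unit cube with Dirichlet
walls.

Now place the $2j$-atom Gibbs state in every box, and average over translations. Hopping between the
boxes has zero expectation. A vanishing admixture of the vacuum adjusts the density to $n$. Keeping
any finite number of eigenvalues in the partition function shows that
$\limsup\mathcal F/T^{5/2}$ is at most the free energy density of $j$ ideal bosons in a Dirichlet box,
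at density $\bar n$ and unit temperature. As $j\to\infty$, the latter tends to $\mathcal F_B(\bar n)$
for every $\bar n$~\cite{ziff}. This proves statement (ii).

\subsection{Condensation of the Pairs}

In equilibrium, the left side of Eq.~(\ref{eq:master}) is $T^{5/2}[\mathcal F_B+o(1)]$. Taking
$\vartheta=1/2$ and $\lambda=0$ shows that $\E=O(T^{5/2})$. Next, we keep $\lambda$, let $T\to0$, and
then let $\vartheta\to0$ and $\eta\to\eta_*$. This gives
\begin{align}
\limsup_{T\to0}\ \lambda\int f\,d\nu_T\le p(\eta_*,\lambda,0)-p(\eta_*,0,0).
\end{align}
Letting $\lambda\to0$ from both sides shows that $\nu_T$ tends to the Bose distribution away from the
origin. No weight escapes to infinity, by Eq.~(\ref{eq:coercive}), and the total weight tends to
$\bar n$, by Eq.~(\ref{eq:n}). The remaining weight must concentrate at the origin, which proves
statement (iii).

In the original variables, the limiting free energy is singular at
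\begin{align}
\label{eq:T}
T_{BEC}=\frac{2\pi}{(\det m_B)^{1/3}}\Big[\frac{n}{2\zeta(3/2)}\Big]^{2/3}
\approx0.218\,\frac{2m}{(\det m_B)^{1/3}}\,\epsilon_F ,
\end{align}
where $\epsilon_F=(3\pi^2n)^{2/3}/(2m)$. Below this temperature, a fraction $1-(T/T_{BEC})^{3/2}$ of
the pairs has momenta within $o(\sqrt T)$ of $Q$.

\section{Molecular BEC Limit for a General SOC}
\label{sec:mol}

The dilute gas is thus fixed by two-body quantities. We now evaluate them for zero-range interactions,
with $w=-\mu_-\sigma_z$ and three arbitrary strengths $\alpha_i$. Let
$2\mu_0=\epsilon_b-m\alpha_{\max}^2$ be the molecular energy at $\mu_-=0$, where $\epsilon_b<0$ is the
binding energy. The natural parameters are
\begin{align}
k_0=\sqrt{2m|\mu_0|},\qquad \theta_i=\frac{m\alpha_i^2}{2|\mu_0|}\in[0,1),\qquad
F(\lambda)=\prod_i(1-\lambda\theta_i)^{-1/2}.
\end{align}

\subsection{Effective Molecular Mass and Polarization}

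We undo the gauge transformation, and give the atoms the momenta $q/2\pm k$. The operator inverted in
$\Pi$ is then $D+u\cdot(\sigma_1-\sigma_2)/2+v\cdot(\sigma_1+\sigma_2)/2$, where
$D=k^2/m+q^2/(4m)-E$, $u_i=2\alpha_ik_i$ and $v_i=\alpha_iq_i-2\mu_-\delta_{iz}$. The $u$ term connects
the singlet to the triplet, and the $v$ term acts within the triplet. Eliminating the triplet, as in
Ref.~\cite{dong}, gives
\begin{align}
\Pi=\int_k\Big[D-\frac{u^2}{D}-\frac{|u\times v|^2}{D(D^2-v^2)}\Big]^{-1}.
\end{align}
To second order in $q$ and $\mu_-$, it follows that
\begin{align}
\label{eq:disp}
E(q)=2\mu_0+\frac{q^2}{4m}-\sum_i\gamma_iv_i^2,\qquad
\gamma_i=\frac1d\int_k\frac{u^2-u_i^2}{D(D^2-u^2)^2},\qquad d=\partial_E\Pi ,
\end{align}
where $D$ and $d$ are taken at $q=0$ and $E=2\mu_0$. On the lattice, $\Pi$ has the same form with
trigonometric $D$, $u$ and $v$. At fixed $\mu_0$, the integrands of the derivatives used here are
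$O((1+k^2)^{-2})$ uniformly in the spacing. By dominated convergence, the lattice coefficients tend to
those of Eq.~(\ref{eq:disp}) as the spacing goes to zero.

We measure $k$ in units of $k_0$, and put $\hat D=k^2+1$ and $\bar\theta=\sum_i\theta_ik_i^2/k^2$.
Partial fractions give the radial integrals
\begin{align}
\label{eq:radial}
\int_0^\infty\frac{\hat D\,dk}{\hat D^2-4k^2\bar\theta}=\frac{\pi}{2\sqrt{1-\bar\theta}},\qquad
\int_0^\infty\Big[\frac{k^2\hat D}{\hat D^2-4k^2\bar\theta}-1\Big]dk
=\frac{\pi(2\bar\theta-1)}{2\sqrt{1-\bar\theta}} .
\end{align}
From the first one we subtract its value at $\bar\theta=0$, divide by $\bar\theta$ and differentiate,
which yields
\begin{align}
\label{eq:radial2}
\int_0^\infty\frac{k^4\,dk}{\hat D(\hat D^2-4k^2\bar\theta)^2}
=\frac{\pi}{64}\frac{\partial}{\partial\bar\theta}\int_0^1(1-\lambda\bar\theta)^{-3/2}d\lambda .
\end{align}
The angular average of $(1-\lambda\bar\theta)^{-3/2}$ is $F(\lambda)$, by the formula for the volume
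of an ellipsoid. This fact performs all the angular integrals.

We introduce the scattering length through $1/g=-m/(4\pi a_s)+\int_km/k^2$. By
Eq.~(\ref{eq:radial}), $1/(k_0a_s)$ is the angular average of $(1-2\bar\theta)/\sqrt{1-\bar\theta}$.
Differentiating this relation with respect to the energy gives $d=m^2F(1)/(8\pi k_0)$. Using
$\partial_\lambda[(1-2\lambda\bar\theta)/\sqrt{\lambda(1-\lambda\bar\theta)}]
=-[\lambda(1-\lambda\bar\theta)]^{-3/2}/2$, the relation itself becomes
\begin{align}
\frac{1}{k_0a_s}=1-\frac12\int_0^1\frac{F(\lambda)-1}{\lambda^{3/2}}\,d\lambda .
\end{align}
Similarly, Eq.~(\ref{eq:radial2}) gives $\gamma_i=\sum_{j\ne i}L_j/(8|\mu_0|)$, and hence
\begin{align}
\label{eq:mass}
\frac{2m}{m_{B,i}}=1-\theta_i\sum_{j\ne i}L_j,\qquad
L_j=\frac{1}{2F(1)}\int_0^1\frac{\lambda\theta_jF(\lambda)}{1-\lambda\theta_j}\,d\lambda .
\end{align}
Minimizing Eq.~(\ref{eq:disp}) over $q$, and using $P=-\frac12\partial E/\partial\mu_-$, we find to
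first order in the field
\begin{align}
\label{eq:P}
P=\frac{\mu_-}{2|\mu_0|}\,\frac{m_{B,z}}{2m}\,(L_x+L_y),\qquad Q_z=-2m\alpha_zP .
\end{align}
By statements (i) and (iii), the fully paired gas therefore carries a population imbalance whenever
$\alpha_x$ or $\alpha_y$ is nonzero. This confirms the mean-field finding of Ref.~\cite{iskin} in the
dilute limit, and gives the exact coefficient.

For Rashba SOC, Eq.~(\ref{eq:mass}) gives $1-\theta/2-[(1-\theta)/2]\ln(1-\theta)$ in the plane. For
spherical SOC, it gives $7/3-2\theta-(4/3)(1-\theta)^{3/2}$. Both agree with Ref.~\cite{iskin}. In
general, integration by parts gives $\sum_jL_j=1-\int_0^1F\,d\lambda/F(1)<1$, so that
\begin{align}
\label{eq:bounds}
m_{B,i}\ge2m,\qquad \sum_i\frac{2m}{m_{B,i}}>1
\end{align}
for every SOC and binding energy. The first inequality was anticipated in Ref.~\cite{shenoy2}.

\subsection{Critical BEC Temperature}

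Equations~(\ref{eq:T}) and~(\ref{eq:mass}) give $T_{BEC}$ of the balanced gas for any anisotropy.
The dependence is strongest for weak binding. Let $1-\theta_i=\varepsilon x_i$ with
$\varepsilon\to0$, so that the SOC is nearly spherical and
$x_i\propto|\epsilon_b|+m(\alpha_{\max}^2-\alpha_i^2)$. Substituting $\lambda=1-\varepsilon y$ in
Eq.~(\ref{eq:mass}), and using $\sum_jL_j\to1$, we obtain
\begin{align}
\frac{2m}{m_{B,i}}\to\frac{\sqrt{x_1x_2x_3}}{2}\int_0^\infty
\frac{dy}{(x_i+y)\sqrt{(x_1+y)(x_2+y)(x_3+y)}} .
\end{align}
These are the depolarization factors of an ellipsoid with semiaxes $\sqrt{x_i}$~\cite{osborn}. They
add up to one, so the second bound in Eq.~(\ref{eq:bounds}) is sharp. Their geometric mean is at most
$1/3$, with equality only for the sphere, and it tends to zero for needles and disks. Thus $T_{BEC}$
takes every positive value up to $0.0726\epsilon_F$ arbitrarily close to spherical SOC.

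Near Rashba SOC, where $\theta_z=0$ and $\theta_x,\theta_y\to1$, the same substitution gives
$2m/m_{B,x}\to\sqrt{x_2}/(\sqrt{x_1}+\sqrt{x_2})$, and likewise for $y$. Therefore
\begin{align}
T_{BEC}\to0.218\Big[\frac{\sqrt{x_1x_2}}{(\sqrt{x_1}+\sqrt{x_2})^2}\Big]^{1/3}\epsilon_F ,
\end{align}
which takes every positive value up to $0.137\epsilon_F$. The two weak-binding temperatures of
Ref.~\cite{iskin} are thus the maxima of these two families. They are reached only when the anisotropy
energy $m(\alpha_{\max}^2-\alpha_i^2)$ of the coupled directions is much smaller than $|\epsilon_b|$.

\section{Conclusions}
\label{sec:conc}

We have determined the dilute limit of an attractive Fermi gas with an arbitrary anisotropic SOC,
starting from the full lattice Hamiltonian.

In the first part, we wrote the Hamiltonian as a sum of squares that controls broken pairs, pair
gradients and close triples. This control survives a weak Zeeman field and mass imbalance. It shows
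that the molecule has the lowest energy per atom, and that it fixes the polarization of the dilute gas.

In the second part, we showed that the free energy and the momentum distribution of the pairs are
those of the ideal anisotropic Bose gas, on both sides of $T_{BEC}$. The Gaussian result for four
types of SOC thereby becomes an exact limit for all of them. The explicit mass tensor shows that
$T_{BEC}$ at weak binding is very sensitive to anisotropy.

These results have three limits. First, the density is sent to zero before the lattice spacing, and we
have not shown that $\delta_0$ is uniform in the spacing. Second, Eq.~(\ref{eq:dist}) establishes
condensation on the thermal momentum scale, which is weaker than off-diagonal long-range order at a
fixed density. Third, the gapless phases at large Zeeman fields lie outside the range of the proof.

\end{document}
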